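\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\p{\partial}
\def\z{\bar z}
\def\wto{\rightharpoonup}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The evolutionary dynamics of a model with gene transfer beyond the monomorphic range: convergence to equilibrium for every transfer rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small mutation limit of an integro-differential model of selection, mutation, competition and horizontal gene transfer. G\'arriz and Mirrahimi described its dynamics for concave initial data and transfer rates below a threshold. For the standard transfer kernels, we determine the long time behaviour for every transfer rate and without concavity. The trait distribution, averaged over arbitrarily short time windows, converges to a unique and possibly polymorphic equilibrium. This gives the exact threshold for evolutionary suicide.

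We also show that the dominant trait can jump below the threshold, that above the threshold it can oscillate forever with increasing frequency, and that convergence fails for some other kernels. The analysis rests on the antisymmetry of the fitness, which provides a Lyapunov functional for the limiting Hamilton--Jacobi equation.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and question}

Let $n_\e(t,z)$ be the density, at time $t\ge0$, of individuals with trait $z\in\R$ in an asexual population. Following \cite{GLM,GM}, we assume that
\begin{equation}\label{eq:main}
\e\p_tn_\e=\e^2\p^2_{zz}n_\e+\big(R(z)-\rho_\e(t)+\tau H*p_\e\big)n_\e,
\qquad \rho_\e=\int_\R n_\e\,dz,\qquad p_\e=\frac{n_\e}{\rho_\e}.
\end{equation}
The parameter $\e$ measures the size of mutations, $R$ is the growth rate and $\rho_\e$ accounts for competition. The convolution in $z$ with the odd kernel $H$ describes horizontal transfer at rate $\tau>0$. In the main example,
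\[
R(z)=1-gz^2,\qquad \mu:=\frac{\tau}{2g}.
\]
Our question is what happens to the population in long time, when $\e$ is small and $\tau$ is arbitrary.

\subsection{Biological motivation and the expected outcomes}

A costly genetic element, such as a plasmid, can spread by transfer although selection acts against it. Simulations \cite{BCFMT,CFHMMN,GLM} show several outcomes of this conflict. The population may settle at one trait, or be driven to extinction (\emph{evolutionary suicide}). It may also collapse and be restored repeatedly by a rare, fitter trait (\emph{evolutionary rescue}), or end up with several dominant traits. It is suggested in \cite{GM} that the last two outcomes are the same, the cycles being the way in which a polymorphic equilibrium is approached. Our results confirm this picture for the standard kernels.

\subsection{State of the art}

The Hamilton--Jacobi approach to such models goes back to \cite{DJMP,PB}; a regularity and uniqueness theory under concavity assumptions is given in \cite{MR}. For \eqref{eq:main} with quadratic $R$, G\'arriz, L\'eculier and Mirrahimi \cite{GLM} found the monomorphic equilibria, which exist for $\mu$ up to a threshold $\mu_1$, and the dimorphic ones. Uniqueness among all equilibria was not obtained there.

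The closest work is that of G\'arriz and Mirrahimi \cite[Theorem 1.2]{GM}. They assume that $\mu\le\mu_1$ and that $\e\ln n_\e(0,\cdot)$ is uniformly concave, with limiting maximum point $z_0\le\mu$. They prove that the population then concentrates on one trait, which moves continuously towards $\mu$, up to the extinction time if $g\mu^2>1$. They also treat some $z_0>\mu$, and leave two problems open.
\begin{itemize}
\item Is the dominant trait continuous when $z_0>\mu$ and the initial fitness is positive on two separate intervals \cite[Section 5]{GM}?
\item What happens for $\mu>\mu_1$? Persistent dimorphism, a limit cycle, and endless jumps converging to a dimorphic state are listed in \cite[Section 6]{GM}, the last being favoured on numerical grounds.
\end{itemize}
Cycles have been proved to occur in a stochastic model with finitely many traits \cite{CMT}. For a variant with jump mutations, steady states are constructed in \cite{DB}, where their uniqueness and stability are stated as open.

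We borrow two ideas. For replicator equations of zero-sum games, the relative entropy with respect to an equilibrium is monotone and time averages approach equilibria \cite{AL,HSV}. Our Lyapunov functional is the Hamilton--Jacobi analogue of this entropy. Positive definiteness is a classical condition for convergence in competition models \cite{JR}; here it is imposed on the derivative of the kernel. The new point is that the gradient term in the Hamilton--Jacobi equation damps the cycles which are typical of zero-sum games.

\subsection{The problem in terms of frequencies}

For a probability measure $m$, define the \emph{fitness}
\[
F_m(z)=\int G(z,y)\,m(dy),\qquad G(z,y)=R(z)-R(y)+\tau H(z-y).
\]
Since $G(z,y)=-G(y,z)$, we have
\begin{equation}\label{eq:anti}
\int F_m\,d\bar m=-\int F_{\bar m}\,dm .
\end{equation}
An \emph{equilibrium} is a compactly supported probability measure $m$ with $F_m\le0$ on $\R$. By \eqref{eq:anti}, $F_m$ then vanishes on $\supp m$. This is the evolutionary stable strategy of \cite{GLM}, normalized to have mass one.

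Set $v_\e=\e\ln p_\e$ and $\bar R_\e=\int Rp_\e\,dz$. As $H$ is odd, \eqref{eq:main} splits into
\begin{equation}\label{eq:split}
\p_tv_\e=\e\p^2_{zz}v_\e+|\p_zv_\e|^2+F_{p_\e(t)}(z),\qquad \e\rho_\e'=\rho_\e(\bar R_\e-\rho_\e).
\end{equation}
The limit problem is
\begin{equation}\label{HJ}
\p_tv=|\p_zv|^2+F_{m_t}(z),\qquad v\le0,\qquad \supp m_t\subset\{v(t,\cdot)=0\}.
\end{equation}
A \emph{solution} on a closed time interval, with constant $C$, is a pair $(v,m)$ with the following properties. The function $v$ is locally Lipschitz and $\p^2_{zz}v\ge-C$. The $m_t$ form a measurable family of probability measures on $[-C,C]$. Finally, \eqref{HJ} holds almost everywhere.

\subsection{Assumptions}

For some constants $A,B,C_0,\rho_m,\rho_M>0$, we assume that
\begin{equation}\label{HR}\tag{HR}
R\in C^2(\R),\qquad R''\text{ is bounded},\qquad R(z)\le A-Bz^2,
\end{equation}
and that $u_{\e,0}=\e\ln n_\e(0,\cdot)\in C^2(\R)$ satisfies
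\begin{equation}\label{H0}\tag{H0}
u_{\e,0}\le A-Bz^2,\quad u_{\e,0}''\ge-C_0,\quad \rho_m\le\rho_\e(0)\le\rho_M,\quad u_{\e,0}\to u_0\text{ locally uniformly}.
\end{equation}
Neither $R$ nor $u_0$ has to be concave, and $u_0$ may have any number of maximum points. On the kernel we make the assumption of \cite{GM}:
\begin{equation}\label{HT}\tag{HT}
\begin{aligned}
&H\in C^3(\R)\text{ is odd, has bounded derivatives and increases from $-1$ to $1$},\\
&H'(0)=1,\qquad H''<0\text{ on }(0,\infty),\\
&H'''\le0\text{ on }[0,z_H]\text{ and }H'''>0\text{ on }(z_H,\infty),\text{ for some }z_H>0.
\end{aligned}
\end{equation}
These three assumptions are in force throughout. We work with the positive classical solution of \eqref{eq:main} that has Gaussian decay in $z$. Some statements also use
\begin{equation}\label{HP}\tag{HP}
H\text{ is real analytic and the Fourier transform of $H'$ is nonnegative}.
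\end{equation}
The two standard kernels $\tanh z$ and $\frac2\pi\arctan\frac{\pi z}2$ satisfy \eqref{HP}. Indeed, the Fourier transforms of their derivatives are $\pi\xi/\sinh(\pi\xi/2)$ and $2e^{-2|\xi|/\pi}$.

As in \cite{GLM,GM}, $d_1$ is the positive root of $2H(x)=x(1+H'(x))$, and $\mu_1=d_1/(1-H'(d_1))$.

\subsection{Main results}

We begin with a variant of \cite[Theorem 1.1]{GM}. Since it is written for frequencies, it remains informative after a collapse of the population.

\begin{thm}\label{thm:limit}
As $\e\to0$ along subsequences, $v_\e\to v$ locally uniformly and $p_\e\,dz\,dt\wto m_t(dz)\,dt$, where $(v,m)$ solves \eqref{HJ} on $[0,\infty)$ and $v(0,\cdot)=u_0$. With $\bar R(t)=\int R\,dm_t$,
\[
\e\ln\rho_\e(t)\to\ell(t):=\min_{0\le s\le t}\int_s^t\bar R,\qquad \rho_\e\wto\rho:=\bar R\,\mathbf 1_{\{\ell=0\}},
\]
locally uniformly and weakly-$*$ in $L^\infty$ respectively. Moreover, an equilibrium exists.
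\end{thm}

We call such pairs $(v,m)$ \emph{limit solutions}. Given an equilibrium $m^*$, write
\[
F^*=F_{m^*},\quad S=\supp m^*,\quad Z=\{F^*=0\},\quad \rho^*=\int R\,dm^*,\quad d(z,E)=\inf_{y\in E}\Big|\int_y^z\sqrt{-F^*}\Big|.
\]
We say that $m^*$ is \emph{nondegenerate} if $Z\setminus S$ is Lebesgue negligible and the only signed measure $\nu$ on $Z$ with $\nu(\R)=0$ and $H'*\nu=0$ on $\supp\nu$ is $\nu=0$.

\begin{thm}\label{thm:main}
Every equilibrium is nondegenerate in each of the following cases:
\begin{itemize}
\item[(a)] \eqref{HP} holds, $R$ is real analytic and $\tau>0$ is arbitrary;
\item[(b)] \eqref{HP} holds and $\tau$ lies outside a countable set depending on $R$ and $H$;
\item[(c)] the fitness of some equilibrium has at most three zeros.
\end{itemize}
A nondegenerate equilibrium $m^*$ is the only equilibrium. If there is one, the following hold for every $h>0$, as $\e\to0$ and $t\to\infty$ at arbitrary relative speeds.
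\begin{itemize}
\item[(i)] $\frac1h\int_t^{t+h}p_\e(s,\cdot)\,ds\wto m^*$.
\item[(ii)] $-d(z,S)-o(1)\le v_\e(t,z)\le-d(z,Z)+o(1)$, locally uniformly in $z$.
\item[(iii)] $\frac1h\int_t^{t+h}\rho_\e\,ds\to\max(\rho^*,0)$. If $\rho^*>0$, then $\e\ln\rho_\e(t)\to0$. If $\rho^*<0$, then $\frac\e t\ln\rho_\e(t)\to\rho^*$.
\end{itemize}
\end{thm}

No subsequence is extracted here. In particular, every limit solution has the corresponding behaviour as $t\to\infty$.

\begin{cor}\label{cor:quad}
Let $R(z)=1-gz^2$.
\begin{itemize}
\item[(i)] If $\mu\le\mu_1$, Theorem \ref{thm:main} applies with $m^*=\delta_\mu$. If $\mu<\mu_1$, no averaging is needed: $n_\e(t,\cdot)\wto\max(1-g\mu^2,0)\,\delta_\mu$ as $(\e,t)\to(0,\infty)$.
\item[(ii)] Under \eqref{HP}, Theorem \ref{thm:main} applies for every $\mu>0$, and $m^*$ is a finite sum of Dirac masses depending only on $H$ and $\mu$. The function $M(\mu)=\int z^2dm^*$ is an increasing bijection of $(0,\infty)$, and $\rho^*=1-gM(\mu)$. Thus the population survives if $\mu<M^{-1}(1/g)$, and evolutionary suicide occurs if $\mu>M^{-1}(1/g)$, whatever the initial datum.
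\end{itemize}
\end{cor}

In the rest of this introduction, $R(z)=1-gz^2$ and $n_\e(0,\cdot)=\rho_0e^{u_0/\e}/\int e^{u_0/\e}$, with $\rho_0>0$ and $\max u_0=0$. As in \cite{GM}, a solution is \emph{continuous monomorphic} on an interval if there is a continuous function $\z$ such that $\z(t)$ is the only zero of $v(t,\cdot)$ for a.e.\ $t$. The first question of \cite{GM} has a negative answer.

\begin{thm}\label{thm:jump}
For every small $b>0$ there is $c_0>0$ with the following property. If $0<c<c_0$, $\mu_1-c\le\mu\le\mu_1$ and $u_0(z)=-c(z-\mu-b)^2$, then the initial fitness is positive on two separate intervals, and no limit solution is continuous monomorphic on $[0,1]$.
\end{thm}

We turn to the second question. Call $\mu$ \emph{dimorphic} if there is an equilibrium with $Z=S=\{z_1,z_2\}$, $z_1<z_2$ and $(F^*)''(z_i)<0$. Say that a solution \emph{oscillates forever} if there are continuous curves $x_i(t)\to z_i$ and increasing times $t_n\to\infty$, with $t_{n+1}-t_n\to0$, such that the only zero of $v(t,\cdot)$ on the successive intervals $(t_n,t_{n+1})$ is alternately $x_1(t)$ and $x_2(t)$.

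\begin{thm}\label{thm:osc}
(i) Let $\mu$ be dimorphic. Let $\bar u\in C^2(\R)$ have a bounded second derivative and satisfy $\bar u\le A-Bz^2$, $\bar u<0$ outside $Z$, and $\bar u(z_i)=0>\bar u''(z_i)$. If $u_0\in C^3(\R)$ has a single maximum point and $\|u_0-\bar u\|_{W^{2,\infty}(\R)}$ is small enough, then every limit solution oscillates forever.

(ii) Let $u_0(z)=-c(z-z_0)^2$, with $z_0<\mu_1$ and $c>0$ small enough. There is $\delta>0$ such that every $\mu\in(\mu_1,\mu_1+\delta)$ is dimorphic and every limit solution for such a $\mu$ oscillates forever.
\end{thm}

\begin{rem}
This is the scenario favoured in \cite{GM}, and it shows that the time average in Theorem \ref{thm:main} cannot be removed. By Theorem \ref{thm:limit}, if $R(z_2)>0$ then $\rho(t)$ eventually alternates between $R(x_1(t))$ and $R(x_2(t))$. These have different limits, since $0<z_1<z_2$. If $R(z_2)<0<\rho^*$, the population collapses ($\ell<0$) and is rescued infinitely many times.
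\end{rem}

\subsection{Can the assumptions be removed?}

One would like to prove convergence under \eqref{HT} alone. This is false, even for a quadratic growth rate.

\begin{thm}\label{thm:cycle}
For every $g>0$ there are a smooth kernel satisfying \eqref{HT}, a rate $\tau>0$, a smooth admissible $u_0$ and three distinct probability measures $m^1,m^2,m^3$ such that every limit solution satisfies $m_t=m^j$ for a.e.\ $t\in(3n+j-1,3n+j)$, for all $n\ge0$ and $j=1,2,3$.
\end{thm}

Some questions remain open. The datum in Theorem \ref{thm:cycle} is not concave, and we do not know whether a concave one can produce a cycle. For $\mu>\mu_1$, we prove convergence for all data, but endless oscillation only for those of Theorem \ref{thm:osc}. We do not prove uniqueness for \eqref{HJ} in general, nor convergence as $t\to\infty$ for fixed $\e$.

\subsection{Organization of the article}

Section \ref{sec:HJ} contains the general results on \eqref{HJ}. Theorem \ref{thm:limit} is proved in Section \ref{sec:limit}, and Theorem \ref{thm:main} and its corollary in Section \ref{sec:main}. Sections \ref{sec:jump}, \ref{sec:osc} and \ref{sec:cycle} prove the three remaining theorems.

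\section{A Lyapunov functional for the Hamilton--Jacobi equation with constraint}\label{sec:HJ}

Let $(v,m)$ be a solution of \eqref{HJ} and put $F(t,z)=F_{m_t}(z)$. Primes on $F$ denote derivatives in $z$, and $C$ may change from line to line. Note that $F''$ is bounded and $|F'|\le C(1+|z|)$. Since $v(t,\cdot)$ is semiconvex and nonpositive,
\begin{equation}\label{eq:basic}
v(t,z)\ge-C(z-x)^2\ \text{ if }v(t,x)=0,\qquad P^2\le C|v(t,z)|\ \text{ for each subgradient $P$ at $z$}.
\end{equation}
Hence $v$ is bounded and Lipschitz on bounded sets of traits, uniformly in time.

It follows that solutions with a given constant, and with $\tau$ in a compact set, form a compact family for the locally uniform convergence of $v$ and the weak convergence of $m_t\,dt$. Indeed, the gradients converge a.e.\ by semiconvexity, and the condition on the support reads $\iint v\,dm_t\,dt=0$.

We recall the Dynamic Programming Principle, with a proof adapted to our notion of solution.

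\begin{lem}\label{lem:DPP}
For $s<t$,
\begin{equation}\label{DPP}
v(t,z)=\max_{\gamma\in W^{1,2}(s,t),\ \gamma(t)=z}\Big\{v(s,\gamma(s))+\int_s^t\Big(-\frac{\dot\gamma^2}4+F(r,\gamma)\Big)dr\Big\}.
\end{equation}
Along an optimal curve, $P=-\dot\gamma/2$ satisfies $\dot P=F'(r,\gamma)$, and $P(r)$ is a subgradient of $v(r,\cdot)$ at $\gamma(r)$ for all $r\in[s,t]$. In particular, $P(t)=0$ if $z$ is a local maximum point of $v(t,\cdot)$.
\end{lem}

\begin{proof}
Mollify in $z$. Then $\p_tv^\delta=|\p_zv^\delta|^2+F^\delta+e^\delta$, where $e^\delta\ge0$ by Jensen's inequality and $e^\delta\to0$ in $L^1_{\rm loc}$. Along any curve,
\[
\frac d{dr}v^\delta(r,\gamma)=\Big(\p_zv^\delta+\frac{\dot\gamma}2\Big)^2-\frac{\dot\gamma^2}4+F^\delta+e^\delta .
\]
This gives the inequality $\ge$ in \eqref{DPP}.

Now solve $\dot\gamma=-2\p_zv^\delta(r,\gamma)$ backwards from $\gamma(t)=z$. By \eqref{eq:basic}, these curves are equi-Lipschitz for bounded $z$. By semiconvexity, $\p_z\gamma(r)\ge e^{-2C(t-r)}$. Hence $\int_s^te^\delta(r,\gamma)\,dr\to0$ in $L^1_{\rm loc}(dz)$. Passing to the limit, we find an optimal curve for a.e.\ $z$, and then for every $z$ by compactness.

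Interior variations give the equation for $P$. Restrictions of optimal curves are optimal, so varying the final point shows that $P(r)$ is a subgradient for $r>s$. The case $r=s$ follows by continuity.
\end{proof}

\begin{lem}\label{lem:Lyap}
Let $\bar m$ be a compactly supported probability measure and $L(t)=-\int v(t,\cdot)\,d\bar m\ge0$. Assume that $F_{\bar m}\le0$ on $\supp m_r$ for a.e.\ $r\in[s,t]$. Then
\begin{equation}\label{eq:Lyap}
L(s)-L(t)\ge\int_s^t\!\int|F_{\bar m}|\,dm_r\,dr .
\end{equation}
If $L(s)=L(t)$, then for a.e.\ $r\in[s,t]$ we have $F_{\bar m}=0$ on $\supp m_r$ and $F'(r,\cdot)=0$ on $\supp\bar m$.
\end{lem}

\begin{proof}
The continuous function $D(z)=v(t,z)-v(s,z)-\int_s^tF(r,z)\,dr$ is nonnegative, by \eqref{DPP} with a constant curve. By \eqref{eq:anti},
\[
L(s)-L(t)=\int D\,d\bar m-\int_s^t\!\int F_{\bar m}\,dm_r\,dr ,
\]
which proves \eqref{eq:Lyap}. If $L(s)=L(t)$, both terms on the right vanish. The constant curve at any $z\in\supp\bar m$ is then optimal, so $F'(r,z)=0$ for a.e.\ $r$. We conclude by using a countable dense subset of $\supp\bar m$.
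\end{proof}

The next lemma says that a dominant trait confined to a negligible set feels no selection gradient.

\begin{lem}\label{lem:null}
Let $N\subset\R$ be bounded and Lebesgue negligible. For a.e.\ $t$, we have $F'(t,z)=0$ at every $z\in N$ such that $v(t,z)=0$.
\end{lem}

\begin{proof}
Let $x,y\in N$ and $v(s,x)=v(t,y)=0$, with $0<t-s\le1$. An optimal curve on $[s,t]$ ending at $y$ has $P(t)=0$, hence $|\gamma-y|\le C(t-s)^2$. By \eqref{eq:basic}, $|P(s)|\le C|\gamma(s)-x|$. Since $P(s)=-\int_s^tF'(r,\gamma)\,dr$, we obtain
\begin{equation}\label{eq:two}
\Big|\int_s^tF'(r,y)\,dr\Big|\le C|x-y|+C(t-s)^2 .
\end{equation}
Let $\Gamma_n$ be the set of $(t,y)$ such that $y\in N$, $v(t,y)=0$, and the left side of \eqref{eq:two} is at least $(t-s)/n$ for all $s\in[t-1/n,t]$. If $(s,x),(t,y)\in\Gamma_n$ and $|t-s|$ is small, \eqref{eq:two} gives $|t-s|\le2Cn|x-y|$. The projection of $\Gamma_n$ on the time axis is therefore a countable union of Lipschitz images of subsets of $N$, so it is negligible.

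As $F''$ is bounded, almost every $t$ is a Lebesgue point of $F'(\cdot,z)$ for all $z$ at once. At such a time, any zero $z\in N$ of $v(t,\cdot)$ with $F'(t,z)\ne0$ gives a point of some $\Gamma_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

\subsection{Regularity estimates}

The estimates below are uniform in time, which is needed for Theorem \ref{thm:main}.

\begin{prp}\label{prp:est}
There are $C,\beta>0$ such that, for $\e\in(0,1/2)$ and $s,t\ge0$:
\begin{itemize}
\item[(i)] $\p^2_{zz}v_\e\ge-C$, with a constant depending only on $C_0$, $\|R''\|_\infty$ and $\tau\|H''\|_\infty$;
\item[(ii)] $-C(1+z^2)\le v_\e\le C-\beta z^2$ and $|\max_zv_\e(t,z)|\le C\e|\ln\e|$;
\item[(iii)] $|v_\e(t,z)-v_\e(s,y)|\le C_E(|z-y|+|t-s|+\e)$ for $y,z$ in a bounded set $E$.
\end{itemize}
\end{prp}

\begin{proof}
(i) Let $W$ be $\sqrt{2\e}$ times a standard Brownian motion and $V=R-\rho_\e+\tau H*p_\e$. The Feynman--Kac formula reads
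\[
n_\e(t,z)=\mathbb E\exp\frac1\e\Big(u_{\e,0}(z+W_t)+\int_0^tV(t-s,z+W_s)\,ds\Big).
\]
Put $\chi\equiv1$ if $t\le1$, and $\chi(s)=(1-s)^+$ if $t>1$. By the Cameron--Martin formula, $n_\e(t,z\pm h)$ is the same expectation with the path $z+W\pm h\chi$ and an extra density. The geometric mean of the two densities is at least $e^{-h^2/(4\e)}$. The Cauchy--Schwarz inequality and the lower bounds on $u_{\e,0}''$ and $\p^2_{zz}V$ give
\[
n_\e(t,z+h)\,n_\e(t,z-h)\ge n_\e(t,z)^2e^{-Ch^2/\e},
\]
which is (i).

(ii) Choose $\beta$ with $2\beta\le B$ and $16\beta^2\le B$. By comparison, $n_\e\le\exp((A+Ct-2\beta z^2)/\e)$, which justifies the integrations below. Let $\phi=e^{\beta z^2/\e}$, $\psi=e^{-\beta'z^2/\e}$ and $\mathcal L=\e^2\p^2_{zz}+R+\tau H*p_\e$. Since $R\ge-C(1+z^2)$, for $\beta'$ large there is $\Lambda$ such that
\[
\mathcal L\psi\ge-\Lambda\psi,\qquad \mathcal L\phi\le\big(C-\tfrac34Bz^2\big)\phi\le-(\Lambda+1)\phi+e^{C/\e}\psi .
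\]
As $\e\p_tp_\e=\mathcal Lp_\e-\bar R_\e p_\e$, the ratio $Q=\int\phi p_\e\big/\int\psi p_\e$ satisfies $\e Q'\le-Q+e^{C/\e}$. By \eqref{H0}, half of the mass of $p_\e(0)$ lies in a fixed interval, and $Q(0)\le e^{C/\e}$. Since $\psi\le1$, we get $\int\phi p_\e\le e^{C/\e}$ for all $t$.

If $f''\ge-C$, then $\int e^{f/\e}\ge\sqrt{2\pi\e/C}\,e^{f(z)/\e}$ for every $z$. Taking $f=v_\e+\beta z^2$ and $f=v_\e$ gives $v_\e\le C-\beta z^2$ and $v_\e\le C\e|\ln\e|$. Since $\int p_\e=1$, it follows that $\max v_\e\ge-C\e$ and that the maximum is attained in a fixed interval. The lower bound on $v_\e$ now follows from (i).

(iii) The bound in $z$ follows from (i) and (ii). By (ii), $\bar R_\e$ is bounded. The bound in $t$ is then obtained by testing \eqref{eq:split} against a mollifier of width $\e$.
\end{proof}

\subsection{Convergence to the Hamilton--Jacobi equation}

Let $\e_k\to0$ and $t_k\ge0$. By Proposition \ref{prp:est}, along a subsequence $v_{\e_k}(t_k+\cdot,\cdot)$ converges locally uniformly to a semiconvex, locally Lipschitz $v\le0$, and the gradients converge a.e. The tails of $p_\e$ are uniformly Gaussian, and $p_{\e_k}\to0$ locally uniformly where $v<0$. Hence $p_{\e_k}(t_k+\cdot,\cdot)$ converges weakly to some $m_t\,dt$ carried by $\{v=0\}$, and the fitness converges weakly as well. Thus $(v,m)$ solves \eqref{HJ}. It is defined on $[0,\infty)$ if $t_k=0$, and \emph{on all of $\R$ if $t_k\to\infty$}.

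Take $t_k=0$. By \eqref{eq:split}, $\rho_\e\le\max(\rho_M,\max R)$, and $\ell_\e=\e\ln\rho_\e$ has the bounded derivative $\bar R_\e-\rho_\e$. In the limit,
\[
\ell\le0,\qquad \ell(0)=0,\qquad \ell'=\bar R-\rho,\qquad \rho\ge0,\qquad \rho=0\text{ where }\ell<0 .
\]
So $\ell(t)\le\int_s^t\bar R$ for all $s\le t$, with equality at the last zero of $\ell$ in $[0,t]$. Also $\ell'=0$ a.e.\ on $\{\ell=0\}$. This gives the formulas for $\ell$ and $\rho$.

Finally, by \eqref{DPP} with constant curves, the fitness of $\frac1T\int_0^Tm_t\,dt$ is at most $-u_0/T$. Every cluster point of these averages as $T\to\infty$ is an equilibrium. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Solutions defined for all times}

In this subsection and the next, $m^*$ is a nondegenerate equilibrium and $L(t)=-\int v(t,\cdot)\,dm^*$. Note that $(F^*)'=0$ on $Z$.

If $m$ is another equilibrium, \eqref{eq:anti} forces $\int F^*dm=\int F_m\,dm^*=0$. Both fitness functions thus attain their maximum at every point of $S\cup\supp m$. Hence $H'*(m-m^*)=0$ there, and $m=m^*$. This proves uniqueness.

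\begin{lem}\label{lem:rigid}
If $L$ is constant on an interval, then $m_t=m^*$ a.e.\ and $L=0$ on that interval.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Lyap}, for a.e.\ $t$ we have $\supp m_t\subset Z$ and $F'(t,\cdot)=0$ on $S$. By Lemma \ref{lem:null} with $N=Z\setminus S$, $F'(t,\cdot)$ also vanishes on $\supp m_t\setminus S$. Therefore
\[
\tau H'*(m_t-m^*)=F'(t,\cdot)-(F^*)'=0\qquad\text{on }S\cup\supp m_t ,
\]
and $m_t=m^*$ by nondegeneracy. As $v(t,\cdot)$ vanishes on $\supp m_t$, we get $L=0$.
\end{proof}

\begin{prp}\label{prp:Liou}
If $(v,m)$ solves \eqref{HJ} for all $t\in\R$, then $m_t=m^*$ for a.e.\ $t$ and $-d(z,S)\le v(t,z)\le-d(z,Z)$.
\end{prp}

\begin{proof}
The function $L$ is bounded, nonnegative and nonincreasing. A subsequence of the translates $(v,m)(\cdot-k)$ converges to a solution whose functional is the constant $L(-\infty)$. By Lemma \ref{lem:rigid}, $L(-\infty)=0$. Hence $L\equiv0$. Consequently $m_t=m^*$, $F=F^*$, and $v=0$ on $\R\times S$.

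For the lower bound, join $y\in S$ to $z$ with speed $2\sqrt{\eta-F^*(\gamma)}$, where $\eta>0$. Then \eqref{DPP} gives $v(t,z)\ge-|\int_y^z\sqrt{\eta-F^*}|$, and we let $\eta\to0$.

For the upper bound, an optimal curve on $[s,t]$ satisfies
\[
\int_s^t\Big(\frac{\dot\gamma^2}4+|F^*(\gamma)|\Big)dr\le-v(t,z).
\]
As $s\to-\infty$, it must come arbitrarily close to $Z$. We conclude with the inequality $\dot\gamma^2/4+|F^*|\ge|\dot\gamma|\sqrt{-F^*}$.
\end{proof}

\subsection{The joint limit and the population size}

If $\e_k\to0$ and $t_k\to\infty$, we saw in Section \ref{sec:limit} that a subsequence of the translates converges to a solution defined on $\R$. Proposition \ref{prp:Liou} therefore gives (i) and (ii). It also gives
\begin{equation}\label{eq:Rbar}
\int_a^b\bar R_\e=(b-a)\rho^*+o(1),\qquad\text{uniformly for }t\le a\le b\le t+h .
\end{equation}
To prove (iii), recall that $\ell_\e'=\bar R_\e-\rho_\e$, $|\ell_\e'|\le\Lambda$ for some $\Lambda$, and $\ell_\e\le C\e$.

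Let $\rho^*>0$ and fix $h$. Take $T$ large, $\e$ small and $t\ge T$. If $\ell_\e(t)\le-2\Lambda h$, then $\rho_\e\le e^{-\Lambda h/\e}$ on $[t,t+h]$, so $\ell_\e(t+h)\ge\ell_\e(t)+h\rho^*/2$ by \eqref{eq:Rbar}. Otherwise $\ell_\e(t+h)\ge-3\Lambda h$. Since $\ell_\e(T)\ge-C-\Lambda T$, we have $\ell_\e\ge-4\Lambda h$ after a time independent of $\e$. As $h$ is arbitrary, $\ell_\e(t)\to0$. Integrating $\ell_\e'$ gives $\int_t^{t+h}\rho_\e\to h\rho^*$.

Let $\rho^*\le0$. Let $a$ and $b$ be the first and last times in $[t,t+h]$ at which $\rho_\e\ge\e$, if there are any. Then $\ell_\e(a)$ and $\ell_\e(b)$ are $o(1)$, so $\int_a^b\rho_\e=(b-a)\rho^*+o(1)\le o(1)$. Hence $\int_t^{t+h}\rho_\e\to0$ in all cases. Integrating $\ell_\e'$ over $[0,t]$ gives $\ell_\e(t)/t\to\rho^*$.

\subsection{Nondegeneracy}

Assume \eqref{HP}, and let $\nu$ be a compactly supported signed measure with $H'*\nu=0$ on $\supp\nu$. Then
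\[
0=\int H'*\nu\,d\nu=\frac1{2\pi}\int\widehat{H'}\,|\hat\nu|^2\,d\xi .
\]
Since $\widehat{H'}>0$ near $0$ and $\hat\nu$ is entire, $\nu=0$. In cases (a) and (b) it thus suffices to show that $Z$ is negligible.

In case (a), $F^*$ is analytic and tends to $-\infty$ at infinity, so $Z$ is finite.

In case (b), suppose that uncountably many rates have an equilibrium for which $Z$ has positive measure. Two of these sets, with rates $\tau\ne\tilde\tau$ and equilibria $m,\tilde m$, then meet in a set of positive measure. On this set $\tau H'*m=-R'=\tilde\tau H'*\tilde m$. By analyticity, $\tau H'*m=\tilde\tau H'*\tilde m$ on $\R$. Integrating gives $\tau=\tilde\tau$, a contradiction.

In case (c), let $\nu\ne0$ have zero mass and at most three atoms. One atom has an absolute weight equal to the sum of the absolute weights of the others. Since $0<H'(x)<H'(0)$ for $x\ne0$, $H'*\nu$ does not vanish at that atom. So the given equilibrium is nondegenerate, and it is the only one. \qed

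\subsection{The quadratic growth rate}

Let $R(z)=1-gz^2$. On $Z$ we have $z=\mu H'*m^*(z)$. Hence $Z\subset(0,\mu]$, and $\delta_\mu$ is the only Dirac mass that can be an equilibrium. Its fitness is given by
\begin{equation}\label{eq:Fmu}
G(\mu-x,\mu)=2g\big(\mu(x-H(x))-x^2/2\big).
\end{equation}
Parts of the following lemma are contained in \cite{GLM}.

\begin{lem}\label{lem:mu1}
The measure $\delta_\mu$ is an equilibrium if and only if $\mu\le\mu_1$. For $\mu<\mu_1$, $Z=\{\mu\}$. For $\mu=\mu_1$, $Z=\{\mu_1-d_1,\mu_1\}$ and $(F^*)''<0$ on $Z$. Every $\mu>\mu_1$ close to $\mu_1$ is dimorphic, and its equilibrium tends to $\delta_{\mu_1}$ as $\mu\downarrow\mu_1$.
\end{lem}

\begin{proof}
The function $J(x)=x(1+H'(x))-2H(x)$ satisfies $J(0)=J'(0)=0$, $J''=xH'''$ and $J(+\infty)=+\infty$. By \eqref{HT}, it has a single positive zero $d_1$, and $J'(d_1)>0$. The derivative of $2(x-H(x))/x^2$ is $-2J/x^3$. So this function attains its maximum on $(0,\infty)$ only at $d_1$, with value $1/\mu_1$.

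As \eqref{eq:Fmu} is negative for $x<0$, this identifies $Z$ and the range of $\mu$. For $\mu=\mu_1$, the values of $(F^*)''$ on $Z$ are $-2g$ and $-2gJ'(d_1)/(1-H'(d_1))$.

By case (c), $\delta_{\mu_1}$ is the only equilibrium for $\mu_1$. As $\mu\downarrow\mu_1$, equilibria therefore converge to it, and their fitness functions converge in $C^2_{\rm loc}$. These functions thus have at most two zeros, with negative second derivative. Both zeros carry mass, since no Dirac mass is an equilibrium.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quad}]
(i) Case (c) applies. If $\mu<\mu_1$, Theorem \ref{thm:main}(ii) and the tail bound give $p_\e(t,\cdot)\wto\delta_\mu$ and $\bar R_\e(t)\to\rho^*$. Fix $\eta>0$. For large $t$ and small $\e$, the set $\{\rho>0:|\rho-\max(\rho^*,0)|\le\eta\}$ is invariant under the logistic equation in \eqref{eq:split}. By Theorem \ref{thm:main}(iii), it is visited in every late interval of length one. Hence $\rho_\e(t)\to\max(\rho^*,0)$.

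(ii) Case (a) applies, and $G/(2g)$ depends only on $H$ and $\mu$. Uniqueness and the inclusion $S\subset[0,\mu]$ show that $M$ is continuous and that $M(0^+)=0$.

Let $m,\tilde m$ be the equilibria for $\mu<\tilde\mu$, and put $I=\int H*m\,d\tilde m$. Integrating the fitness of each against the other gives
\[
\frac{M(\mu)-M(\tilde\mu)}{2\mu}+I\le0,\qquad \frac{M(\tilde\mu)-M(\mu)}{2\tilde\mu}-I\le0 .
\]
Adding, we get $M(\mu)\le M(\tilde\mu)$. If equality held, both inequalities would be equalities. Then $\mu H'*m=z=\tilde\mu H'*\tilde m$ on both supports. This forces $\mu m=\tilde\mu\tilde m$, which is impossible.

Finally, if $M$ were bounded, there would be a fixed $z$ with $H*m^*(z)\ge1/2$ for all $\mu$. Then $F^*(z)\le0$ would give $\mu\le z^2$ for all $\mu$.
\end{proof}

\section{Jumps in the monomorphic range. The case $z_0>\mu$}\label{sec:jump}

We prove Theorem \ref{thm:jump}. The constants below do not depend on the small parameters $b$ and $c$. Put $\zeta=\mu-d_1$. By \eqref{eq:Fmu}, $G(\zeta,\mu)\ge-C(\mu_1-\mu)\ge-Cc$. Moreover $\p_yG(\zeta,y)\ge\tau(1-H'(d_1))$ for $y\ge\mu$. Hence
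\begin{equation}\label{eq:zeta}
G(\zeta,\mu+x)\ge-Cc+x/C\qquad\text{for }x\ge0 .
\end{equation}
For small $b$ and $c\ll b$, the initial fitness $G(\cdot,\mu+b)$ is thus positive at $\zeta$. It is negative at $\mu_1-d_1/2$, by Lemma \ref{lem:mu1} and continuity. It is positive just to the left of $\mu+b$, where its derivative is $-2gb$. This proves the first claim.

Suppose now that a limit solution is continuous monomorphic on $[0,1]$, and write $\z=\mu+\beta$. We apply Lemma \ref{lem:Lyap} with $\bar m=\delta_\mu$, so that $L(0)=cb^2$. If $\beta$ vanishes at some time, then $L=0$, and hence $\beta=0$, at all later times. Therefore $\beta\ge0$. Since $|G(\mu+\beta,\mu)|\ge g\beta^2$, \eqref{eq:Lyap} gives
\[
\int_0^1\beta^2\le cb^2/g .
\]

Let $\gamma=\mu+y$ be an optimal curve on $[0,t]$ ending at $\z(t)$, with $t\le1$. Since $F'(r,\mu)=-\tau(1-H'(\beta(r)))$, we have $|F'(r,\gamma)|\le C(|y|+\beta^2)$. Also $\ddot y=-2F'$, $y(t)=\beta(t)$ and $\dot y(t)=0$. Gronwall's lemma gives $\max|y|\le C(\beta(t)+cb^2)$. The initial condition for $P$ reads
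\[
2c(b-y(0))=u_0'(\gamma(0))=-\int_0^tF'(r,\gamma)\,dr .
\]
Hence $2cb\le C(c+t)\beta(t)+Ccb^2$. For $b$ small, it follows that $\beta(t)\ge cb/(C(c+t))$.

We finally use \eqref{DPP} with the constant curve at $\zeta$, together with \eqref{eq:zeta}:
\[
0\ge v(1,\zeta)\ge-Cc+\frac{cb}C\ln\Big(1+\frac1c\Big).
\]
This is false for small $c$. \qed

\section{Beyond monomorphism. Permanent oscillations}\label{sec:osc}

Here $R(z)=1-gz^2$. Both parts of Theorem \ref{thm:osc} are proved by compactness, in the following setting.

Let $(v_k,m_k)$ be solutions on $[0,\infty)$, with a common constant and with all zeros in a common bounded interval. Their parameters $\mu_k$ tend to $\bar\mu$, and their initial data are $C^3$ and converge in $C^2_{\rm loc}$ to $\bar u$. The equilibrium $m^*$ for $\bar\mu$ has $Z=\{z_1,z_2\}$, with $z_1<z_2$ and $(F^*)''(z_i)<0$. We assume that
\begin{equation}\label{eq:close}
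m_k(t_k+\cdot)\wto m^*\qquad\text{for every sequence }t_k\ge0 .
\end{equation}
Set $t_0=0$ if $\bar u<0$ outside $Z$ and $\bar u''(z_i)<0$ for both $i$, and $t_0=1$ otherwise. Let $U_1,U_2$ be disjoint closed intervals centred at $z_1,z_2$. The symbol $o(1)$ refers to $k\to\infty$ and is uniform in time.

By \eqref{eq:close} and equicontinuity in $z$, for curves with bounded range and speed,
\begin{equation}\label{eq:avg}
\int_s^t\p_z^j(F_k-F^*)(r,\gamma(r))\,dr=o(1)(1+t-s),\qquad j=0,1,2 .
\end{equation}
A limit of translates has fitness $F^*$, so by \eqref{DPP} its zeros at positive times lie in $Z$. Consequently,
\begin{equation}\label{eq:near}
t_k\ge t_0,\quad y_k\text{ bounded},\quad v_k(t_k,y_k)\to0\qquad\Longrightarrow\qquad{\rm dist}(y_k,Z)\to0 .
\end{equation}

\subsection{Regularity of the peaks}

\begin{lem}\label{lem:peak}
Fix $i$ and assume that $v_k(t,z_i)=o(1)$. For large $k$ and $t\ge t_0$, $v_k(t,\cdot)$ has a unique maximum point $x_i(t)=z_i+o(1)$ in $U_i$. The function $x_i$ is locally Lipschitz and, for a.e.\ $t$,
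\[
\dot x_i=a_i(t)F_k'(t,x_i),\qquad \frac d{dt}v_k(t,x_i(t))=F_k(t,x_i),
\]
where $a_i$ is locally Lipschitz and $1/C\le a_i\le C$.
\end{lem}

\begin{proof}
By \eqref{eq:near}, the maximum points in $U_i$ are within $o(1)$ of $z_i$.

\textbf{Step 1. Optimal curves on $[0,t]$ ending at these points stay within $o(1)$ of $z_i$.}
Otherwise, for an arbitrarily small fixed $\eta$ and along a subsequence, there is an interval $[s,s']$ on which $|\gamma-z_i|$ goes from $\eta$ to $\eta^3$ and stays between these values. There the speed is bounded by \eqref{eq:basic}, and $F^*(\gamma)\le-(\gamma-z_i)^2/C$. Using \eqref{eq:avg},
\[
-C\eta^3-o(1)\le v_k(s',\gamma(s'))\le o(1)+\int_s^{s'}\Big(-\frac{\dot\gamma^2}4+\frac{F^*(\gamma)}2\Big)dr\le o(1)-\frac{\eta^2-\eta^6}C .
\]
This is impossible for small $\eta$.

\textbf{Step 2. A Riccati equation.}
Let $(X,P)(r,y)$ solve $\dot X=-2P$, $\dot P=F_k'(r,X)$, starting from $(y,\p_zv_k(0,y))$. Optimal curves are of this form. Let $(Y,Q)$ be either the difference of two such solutions corresponding to curves of Step 1, or the derivative $\p_y(X,P)$ along one of them. Then
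\[
\dot Y=-2Q,\qquad \dot Q=\big(F_k''(r,z_i)+o(1)\big)Y,\qquad Q(0)=\big(\bar u''(z_i)+o(1)\big)Y(0).
\]
If $Y(0)\ne0$, the ratio $q=Q/Y$ solves $\dot q=2q^2+F_k''(r,z_i)+o(1)$. Compare it with the solution of
\[
\dot{\bar q}=2\bar q^2+(F^*)''(z_i),\qquad \bar q(0)=\bar u''(z_i)\le0 .
\]
This solution is negative for $r>0$ and converges to an exponentially stable negative rest point. By \eqref{eq:avg}, continuous dependence on unit intervals, and this stability, $q-\bar q=o(1)$ on $[0,t]$. Hence $Y$ does not vanish, and $-C\le Q(t)/Y(t)\le-1/C$ for $t\ge t_0$.

\textbf{Step 3. Conclusion.}
Two optimal curves ending at maximum points in $U_i$ have $Q(t)=0$, so they coincide by Step 2. Thus $x_i(t)$ and the starting point $y(t)$ of its optimal curve are unique, and hence continuous.

We have $P(t,y(t))=0$ and $\p_yP\ne0$. Moreover $\p_yX$ and $\p_yP$ are locally Lipschitz, since $H$ and the initial datum are $C^3$. Therefore $y$ is locally Lipschitz, and $\dot y=-F_k'(t,x_i)/\p_yP$ a.e. Differentiating $x_i=X(t,y(t))$ gives the first equation, with $a_i=-\p_yX/\p_yP$.

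For the second equation, let $s<t$. By \eqref{DPP}, the increment $v_k(t,x_i(t))-v_k(s,x_i(s))$ is at least $\int_s^tF_k(r,x_i(s))\,dr$. It is at most $\int_s^tF_k(r,\gamma)\,dr$, where $\gamma$ is the optimal curve ending at $x_i(t)$. We let $t\downarrow s$.
\end{proof}

\subsection{The difference between the two peaks}

\begin{lem}\label{lem:relay}
Assume that Lemma \ref{lem:peak} applies for $i=1,2$. Assume also that either $S=Z$, or $m^*=\delta_{z_2}$ and $x_2<\mu_k$. For large $k$, the function $w(t)=v_k(t,x_1(t))-v_k(t,x_2(t))$ satisfies $\dot w=G(x_1,x_2)$ on $[t_0,\infty)$. If $w\not\equiv0$ and $\mu_k$ is dimorphic, then $(v_k,m_k)$ oscillates forever.
\end{lem}

\begin{proof}
By \eqref{eq:near}, $m_{k,t}=\vartheta\delta_{x_1}+(1-\vartheta)\delta_{x_2}$, with $\vartheta=1$ if $w>0$ and $\vartheta=0$ if $w<0$. Whatever the value of $\vartheta$, antisymmetry gives
\[
\dot w=(1-\vartheta)G(x_1,x_2)-\vartheta G(x_2,x_1)=G(x_1,x_2).
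\]
Write $G_{ij}=\p_zG(x_i,x_j)$. Then $\ddot w=G_{12}\dot x_1-G_{21}\dot x_2$. So $\ddot w=-\alpha_+$ where $w>0$, and $\ddot w=\alpha_-$ where $w<0$, with
\[
\alpha_+=a_2G_{21}^2-a_1G_{12}G_{11},\qquad \alpha_-=a_1G_{12}^2-a_2G_{21}G_{22}.
\]
These functions are defined and locally Lipschitz on all of $[t_0,\infty)$.

We check that they are positive. Let $\pi_i=m^*(\{z_i\})$ and $b=2g\bar\mu(1-H'(z_2-z_1))>0$. The equations $(F^*)'(z_i)=0$ give, up to $o(1)$,
\[
G_{11}=\pi_2b,\qquad G_{12}=-\pi_1b,\qquad G_{21}=-\pi_2b,\qquad G_{22}=\pi_1b .
\]
Hence $\alpha_+>0$, and $\alpha_->0$ if $\pi_1>0$. If $\pi_1=0$, then $\alpha_->0$ because $G_{21}<0$ and $G_{22}=2g(\mu_k-x_2)>0$.

Consider the energy
\[
E=\tfrac12\dot w^2+\alpha_+w^++\alpha_-w^- .
\]
Since $\dot w=0$ a.e.\ on $\{w=0\}$, we have $\dot E=\dot\alpha_+w^++\dot\alpha_-w^-$ a.e. Thus $|\dot E|\le C_{k,T}E$ on $[t_0,T]$. If $w\not\equiv0$, then $E$ never vanishes. All the zeros of $w$ are then simple, so they are locally finite and $w$ changes sign at each of them.

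Now apply Theorem \ref{thm:main}, case (c), with the parameter $\mu_k$. By (ii) and \eqref{eq:near}, the two atoms of its equilibrium lie in $U_1$ and $U_2$, and $x_1(t),x_2(t)$ converge to them. By (i), $w$ changes sign in every sufficiently late interval of any given length.
\end{proof}

\subsection{Proof of Theorem \ref{thm:osc}}

(i) Take a sequence of data as in the statement converging to $\bar u$, and corresponding limit solutions. Proposition \ref{prp:est} provides common constants. By Lemma \ref{lem:Lyap}, $L_k(t)\le L_k(0)\to0$. Hence $v_k(t,z_i)=o(1)$ for $i=1,2$, and \eqref{eq:close} follows from Lemma \ref{lem:rigid}. Here $t_0=0$, and $w(0)\ne0$ because the initial maximum point is unique. Lemma \ref{lem:relay} applies for large $k$, which proves (i).

\medskip
(ii) \textbf{Step 1. Location of the maxima.}
Let $\mu\ge\mu_1$ and $u_0=-c(z-z_0)^2$. We claim that, for any solution, all local maximum points $z$ of $v(t,\cdot)$ lie in $[\min(0,z_0),\mu)$; compare \cite[Section 4.3]{GM}. An optimal curve ending at $z$ satisfies
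\[
4g(\gamma-\mu)\le\ddot\gamma\le4g\gamma,\qquad \dot\gamma(t)=0,\qquad \dot\gamma(0)=4c(\gamma(0)-z_0).
\]
If $z\ge\mu$, integrating backwards gives $\gamma(0)\ge\mu$ and $\dot\gamma(0)\le0$. This contradicts the last relation. The case $z<\min(0,z_0)$ is symmetric. With Proposition \ref{prp:est}(i), this shows that limit solutions have common constants for $c\le1$ and bounded $\mu$.

\textbf{Step 2. The lemmas apply when $c$ and $\mu-\mu_1$ are small.}
Take $c_k\to0$ and $\mu_k\downarrow\mu_1$. Here $\bar u=0$, $t_0=1$, $z_1=\mu_1-d_1$ and $z_2=\mu_1$. The functional $L_k$ built on the equilibrium for $\mu_k$ satisfies $L_k(t)\le L_k(0)\le Cc_k$. These equilibria tend to $\delta_{\mu_1}$, so $v_k(t,z_2)=o(1)$. Lemma \ref{lem:rigid} then gives \eqref{eq:close}. Thus Lemma \ref{lem:peak} applies for $i=2$, and $x_2<\mu_k$ by Step 1.

It remains to show that $v_k(t,z_1)=o(1)$. For $t\le1$ this follows from \eqref{DPP} and \eqref{eq:avg}. For $t>1$, let $s$ be the last time in $[1,t]$ at which $v_k$ has a zero in $U_1$, or $s=1$ if there is none. By \eqref{eq:near}, $v_k(s,z_1)=o(1)$. On $(s,t)$ we have $m_{k,r}=\delta_{x_2(r)}$ and $\dot x_2=2ga_2(\mu_k-x_2)$, so
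\[
\int_s^t(\mu_k-x_2)\,dr\le C\big(x_2(t)-x_2(s)\big)=o(1).
\]
By \eqref{eq:Fmu}, the point $\zeta_k=\mu_k-d_1$ satisfies $G(\zeta_k,\mu_k)\ge0$. Therefore
\[
v_k(t,\zeta_k)\ge v_k(s,\zeta_k)-C\int_s^t(\mu_k-x_2)\,dr=o(1),
\]
as required. Since the sequences were arbitrary, the conclusion of Lemma \ref{lem:relay} holds whenever $c$ and $\mu-\mu_1>0$ are small enough.

\textbf{Step 3. The function $w$ is not identically zero.}
Fix such a $c$, and suppose that $w\equiv0$ for a sequence $\mu\downarrow\mu_1$. In the limit we obtain a solution for $\mu_1$, with datum $u_0$, such that $v(1,\cdot)$ has two zeros $x_1<x_2$ with $G(x_1,x_2)=0$. By Step 1, $x_2<\mu_1$. But with $x=x_2-x_1$, Lemma \ref{lem:mu1} gives
\[
G(x_1,x_2)=G(\mu_1-x,\mu_1)-2gx(\mu_1-x_2)<0 .
\]
This contradiction and Lemmas \ref{lem:mu1} and \ref{lem:relay} complete the proof. \qed

\section{A kernel with a permanent cycle}\label{sec:cycle}

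We prove Theorem \ref{thm:cycle}. We first construct a kernel with three neutral equilibria. We then perturb it so that each of them is invaded by the next. Indices $i,j\in\{1,2,3\}$ are taken modulo $3$. We set $e_{j+1,j}=1$, $e_{j-1,j}=-1$ and $e_{jj}=0$, and we use an extra index $0$ with $e_{0j}=0$.

\medskip
\textbf{Step 1. Three measures with the same moments.}
Let $\Sigma$ be a small connected piece, around $(-2,0,2)$, of the surface $y_1+y_2+y_3+y_1y_2y_3=0$. Each triple in $\Sigma$ carries a probability measure with mean $0$ and variance $1$, whose weights are close to $\frac18,\frac34,\frac18$. Integrating $\prod_l(x-y_l)$ against it shows that its third moment is $0$.

The surface $\Sigma$ is analytic and lies in no plane. Hence three generic triples give nine distinct points whose nonzero differences are all distinct. After a dilation, we obtain measures $\sigma^j$ on triples $Y_j\subset(-\eta/2,\eta/2)$, where $\eta$ will be small. They have mean zero and the same moments up to order three. Put $Y_0=\{1\}$.

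\medskip
\textbf{Step 2. A degenerate kernel.}
Let $\lambda=2/11$, and let $\theta_0$ take the values $-1,\ 7/13,\ 0$ on the successive thirds of $[0,1]$. Choose a smooth even function $\theta$ on $[-\frac32,\frac32]$, with $|\theta|\le1$, such that $\theta\to\theta_0$ in $L^1(0,1)$ as $\eta\to0$ and
\begin{gather*}
\theta=-1\text{ on }[0,\tfrac14],\qquad\theta<0\text{ on }[0,\tfrac13),\qquad\theta>0\text{ on }(\tfrac13,\tfrac32],\qquad\theta=\tfrac7{13}\text{ on }[\tfrac25,\tfrac35],\\
\theta<\lambda\text{ on }[\tfrac34,1-\eta),\qquad\theta=\lambda\text{ on }[1-\eta,1+\eta],\qquad\lambda<\theta<\tfrac14\text{ on }(1+\eta,\tfrac32].
\end{gather*}
Define $f_j$ by
\[
f_j'''(x)=\theta(1-x)+\lambda\,\theta*\sigma^j(x),\qquad f_j(0)=f_j'(0)=f_j''(0)=0 .
\]
For any $K$ with $K'''=\theta$, we have
\begin{equation}\label{eq:fj}
f_j=K(\cdot-1)+\lambda K*\sigma^j-Q
\end{equation}
for a quadratic polynomial $Q$. Since $K$ is cubic on $[-\eta,\eta]$ and on $[1-\eta,1+\eta]$, the polynomial $Q$ and the numbers $f_j(1)$, $f_j'(1)$ do not depend on $j$.

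As $\eta\to0$, $f_j$ converges in $C^2([0,1])$ to a function $f_0$ whose third derivative is $-\frac2{11},\ \frac7{11},\ -1$ on the successive thirds. Direct integration gives
\[
f_0<0\text{ on }(0,1),\qquad f_0(1)=f_0'(1)=0,\qquad f_0''(1)=-\tfrac2{11}.
\]
Adding to $\theta$ an even function $\tilde\theta$ supported in $\pm[\frac25,\frac35]$ changes $(f_j(1),f_j'(1))$, up to a term $o(\|\tilde\theta\|_\infty)$, by
\[
\Big(\int_0^1\frac{x^2+\lambda(1-x)^2}2\,\tilde\theta\,dx,\ \int_0^1\big(x+\lambda(1-x)\big)\tilde\theta\,dx\Big).
\]
These two linear forms are independent. So a correction that tends to zero with $\eta$ achieves $f_j(1)=f_j'(1)=0$, and keeps $\theta$ positive on $[\frac25,\frac35]$.

Since $\int_0^{3/2}\theta\le-\frac2{13}+\frac18+o(1)<0$, we can extend $\theta$ by a smooth, positive, exponentially decaying tail so that $\int_0^\infty\theta=0$. Fix $\eta$ small. Let $K$ be the odd bounded function with $K'''=\theta$. It is increasing, and $K''<0$ on $(0,\infty)$. In \eqref{eq:fj}, $Q''=-K''(1)>0$.

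We claim that $f_j\le0$, with zero set $[-\eta,\eta]\cup\{1\}$.
\begin{itemize}
\item For $|x|\le\frac15$ we have $f_j'''=\theta(1-x)-\lambda$. So $f_j=0$ on $[-\eta,\eta]$ and $f_j<0$ on $(\eta,\frac15]$.
\item On $[\frac15,1)$, $f_j<0$ because it is close to $f_0$ in $C^2$ and $f_j(1)=f_j'(1)=0$.
\item On $[1,\infty)$, \eqref{eq:fj} gives $f_j''<0$.
\item On $(-\infty,-\eta)$, $f_j'''>0$. Indeed, for $x\ge-\frac12$ we have $\theta(1-x)>\lambda$ and $\theta\ge-1$, while for $x<-\frac12$ both terms are positive.
\end{itemize}

\textbf{Step 3. The perturbation.}
Let $\psi\ge0$ be smooth and supported in $[-2\eta,2\eta]$, with $Y_1\cup Y_2\cup Y_3$ as its set of zeros in $[-\eta,\eta]$. Put $h_1(x)=\psi(1-x)-\psi(1+x)$. Let $h_2$ be smooth, odd, supported in $(-\eta,\eta)$, and equal to $e_{ij}$ near each point of $Y_i-Y_j$. Such a function exists by Step 1. For small $\delta>0$, set
\[
\tilde K=K+\delta h_1+\delta^2h_2,\qquad H(z)=\frac{\tilde K(\alpha z)}{K(\infty)},\qquad\alpha=\frac{K(\infty)}{K'(0)} .
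\]
The perturbations are supported in compact sets where $K''$ and $K'''$ do not vanish. Hence $H$ satisfies \eqref{HT}.

Write $x=x_0+\alpha z$, where $x_0$ is the minimum point of $Q$. Let $m^j$ be the image of $(\delta_1+\lambda\sigma^j)/(1+\lambda)$ in the variable $z$, and choose $\mu=(1+\lambda)K(\infty)/(\alpha^2Q'')$. Then $F^j:=F_{m^j}$ equals, up to an additive constant, $\tau/((1+\lambda)K(\infty))$ times
\[
f_j+\delta\big(h_1(\cdot-1)+\lambda h_1*\sigma^j\big)+\delta^2\big(h_2(\cdot-1)+\lambda h_2*\sigma^j\big).
\]
The constant is zero, because both functions have zero integral against $m^j$. The coefficient of $\delta$ equals $-\psi$ on $[-2\eta,2\eta]$ and is $O((x-1)^2)$ near $1$. The coefficient of $\delta^2$ equals $\lambda e_{ij}$ near $Y_i$, for $i=0,\dots,3$.

We keep the names $Y_i$ in the variable $z$. We have found open sets $Y_i\subset U_i'\Subset U_i$, independent of $\delta$, with the $U_i$ bounded and disjoint, and a number $0<\kappa\le C\delta^2$, such that
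\begin{equation}\label{eq:rps}
F^j\le\kappa e_{ij}\text{ on }U_i,\text{ with equality exactly on }Y_i,\qquad F^j\le-\delta/C\text{ outside }\textstyle\bigcup_iU_i' .
\end{equation}

We also need the following fact:
\begin{equation}\label{eq:inj}
\supp\nu\subset Y_0\cup Y_j,\quad\nu(\R)=0,\quad H'*\nu=0\text{ on }Y_j\qquad\Longrightarrow\qquad\nu=0 .
\end{equation}
To prove it, return to the variable $x$. We have $\tilde K'=K'$ at all the differences involved. On $[-\eta/2,\eta/2]$, $K'*\nu$ is a quadratic polynomial with three zeros, so it vanishes. Its second derivative is $(1+\lambda)\nu(Y_0)$, hence $\nu(Y_0)=0$. It follows that $\int(x-y)^2\,\nu(dy)\equiv0$, and $\nu=0$ because $Y_j$ has three points.

\medskip
\textbf{Step 4. The dynamics.}
Let $j(t)=\lfloor t\rfloor+1$ modulo $3$. Define $V_i$ by
\[
\dot V_i=\kappa e_{i,j(t)},\qquad V_0(0)=V_1(0)=V_3(0)=0,\qquad V_2(0)=-\kappa .
\]
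These functions are $3$-periodic, with values in $[-\kappa,0]$. When $j(t)=j$, we have $V_0(t)=V_j(t)=0$ and $V_{j+1}(t)<0$. Take smooth cut-off functions $0\le\chi_i\le1$, supported in $U_i$ and equal to $1$ on $U_i'$, and put
\[
\bar v(t,z)=-2\kappa+\sum_{i=0}^3\chi_i(z)\big(V_i(t)+2\kappa\big).
\]
For small $\delta$, \eqref{eq:rps} gives $\p_t\bar v\ge|\p_z\bar v|^2+F^{j(t)}$. Choose a smooth $u_0\le\bar v(0,\cdot)$, equal to $\bar v(0,\cdot)$ on the $U_i$ and to $-z^2$ for large $|z|$.

Let $(v,m)$ be a limit solution. Let $T\ge0$ be maximal such that $m_t=m^{j(t)}$ a.e.\ on $[0,T]$. Suppose that $T<\infty$, and put $j=j(T)$. By \eqref{DPP}, $v(T,\cdot)\le\bar v(T,\cdot)$. Constant curves show that equality holds on each $Y_i$. This has two consequences.
\begin{itemize}
\item The functional $L=-\int v\,dm^j$ vanishes at time $T$.
\item For $t$ slightly larger than $T$, $\supp m_t\subset U_0\cup U_j\cup U_{j-1}$. On this set $F^j\le0$, with equality only on $Y_0\cup Y_j$.
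\end{itemize}
By Lemma \ref{lem:Lyap}, $L$ remains zero for a short time. During that time, $\supp m_t\subset Y_0\cup Y_j$ and $F'(t,\cdot)=0$ on $Y_j$, for a.e.\ $t$. Since $(F^j)'$ also vanishes on $Y_j$, \eqref{eq:inj} gives $m_t=m^j$. This contradicts the maximality of $T$. \qed

\end{document}
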